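# A NORMAL FORM FOR CERTAIN STABLE RANK-3 BUNDLES ON THE PLANE AND THE RATIONALITY OF THEIR MODULI SPACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We write down affine spaces of matrices whose generic members present pairwise non-isomorphic stable rank-3 bundles on $\mathbb{P}^2$. This gives a short proof of the theorems of Li and Qin on extensions and on the rationality of certain moduli spaces of stable bundles.

## 1. Introduction.

The moduli spaces of stable vector bundles on the complex projective plane are smooth and irreducible (see [13, 3, 4]), and their rationality has been studied by many authors (see [7, 5, 11, 12, 15, 6] for bundles of higher rank). A common strategy is to reduce one rationality problem to another, which may concern bundles of lower rank or representations of a quiver. One can also ask for something more direct.

Question: *Can a generic stable bundle be presented by a unique matrix in normal form, whose unspecified coefficients are independent parameters?*

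In this paper we give such a normal form for the moduli spaces in the two main theorems of Li and Qin [12], and deduce both theorems from it. Let $X=\mathbb{P}^2$, let $H$ be the class of a line, and write $\mathfrak{M}_H(3;aH,c)$ for the moduli space of $H$-stable (that is, slope-stable) rank-3 bundles with $c_1=aH$ and $c_2=c$.

**Theorem A** (Li–Qin). *Suppose that $n\ge 1$ and $c=(3n^2+9n+4)/2$.*

(i) *For generic $V\in\mathfrak{M}_H(3;0,c)$, there are an $H$-stable rank-2 bundle $W$ and an exact sequence*
$$0\to\mathcal{O}_X(-nH)\to V\to W\to 0.$$

(ii) *The variety $\mathfrak{M}_H(3;0,c)$ is rational.*

**Theorem B** (Li–Qin). *Suppose that $n\ge1$ and that $c$ is $(3n^2+7n+2)/2$ or $(3n^2+11n+8)/2$. Then the variety $\mathfrak{M}_H(3;H,c)$ is rational.*

The proof has three steps. We define an affine space of matrices with the same dimension as the moduli space. We exhibit one member which presents a stable bundle. Finally, we compare entries to show that distinct members present non-isomorphic bundles. The only facts we quote about the moduli space are its smoothness, dimension and irreducibility, all of which are also used in [12].

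The original proof stratifies the moduli space by the maximal line subsheaves of $V$ and $V^*$, estimates the dimensions of the strata, constructs a fibration over a moduli space of rank-2 bundles, and quotes the rationality of that space. The rationality assertions also fall under a later and much more general theorem of Schofield [15, Theorem 4.4]. That theorem passes to the Beilinson quiver and depends on the birational classification of quiver moduli [14]. Our argument uses no earlier rationality theorem and constructs no quotient or fibration. It also needs no advance knowledge of the cohomology or the resolution of a generic bundle, or of the nonemptiness of the moduli space.

Several ingredients are familiar. Our resolution has the shape known for a generic stable bundle (see [2]). The linear part of our matrix restricts on a line to Kronecker's normal form of a generic pencil, and the banded matrix in Lemma 2.7 is Schwarzenberger's [16]. The even case of Theorem 2.10 uses the usual normalization of a matrix by a cyclic vector. For representations of quivers, normal forms given by affine spaces of pairwise non-isomorphic objects were developed by Kinser and Weist [8] and by Boos and Franzen [1]. The contribution of this paper is the particular normal form in Definition 2.5 and the proof that it yields.

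## 2. Stable rank-3 bundles as cokernels of matrices in normal form.

Let $x,y,z$ be homogeneous coordinates on $X$, and write $\mathcal{O}(t)$ for $\mathcal{O}_X(tH)$. Fix an integer $d\ge0$ and put $m=d+2$. Let $A_0$ be the $m\times(m+2)$ matrix with $x$ in the positions $(i,i)$, with $-y$ in the positions $(i,i+2)$, and with zeros elsewhere. For a constant $m\times(m+2)$ matrix $B=(b_{ij})$, put
$$A=A_0+zB.$$
Let $q=(q_1,\dots,q_m)^T$ be a column of quadratic forms. The rows of $(A\mid q)$ give the relations
$$x e_i-y e_{i+2}+z\sum_{j=1}^{m+2}b_{ij}e_j+q_ie_0\qquad(1\le i\le m)\tag{2.1}$$
among generators $e_1,\dots,e_{m+2}$ of degree 1 and a generator $e_0$ of degree 0.

Suppose that $A$ has rank $m$ at every point of $X$. Then the relations (2.1) define a rank-3 bundle $E=E_{B,q}$, and the rows of $A$ alone define a rank-2 bundle $W_B$:
$$0\to\mathcal{O}(-2)^{m}\to\mathcal{O}(-1)^{m+2}\oplus\mathcal{O}\to E\to0,\tag{2.2}$$
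$$0\to\mathcal{O}(-2)^{m}\to\mathcal{O}(-1)^{m+2}\to W_B\to0.\tag{2.3}$$
Projecting (2.2) onto (2.3) gives an exact sequence
$$0\to\mathcal{O}\xrightarrow{\,e_0\,}E\to W_B\to0.\tag{2.4}$$
Both bundles have total Chern class $(1-H)^{m+2}(1-2H)^{-m}$, so they have $c_1=dH$ and $c_2=(d^2+3d+4)/2$. Since $H^1$ vanishes for every line bundle on $X$, the resolutions give $H^0(W_B)=0$ and $H^0(E(-1))=0$.

From now on we assume that $d\ge2$, so that $m\ge4$.

**Definition 2.5.** Let $Q$ be the vector space of columns $q$ such that every $q_i$ is a quadratic form in $x$ and $z$ alone, $q_1$ and $q_2$ are divisible by $z^2$, and $q_3$ and $q_4$ are divisible by $z$. Let $S_d$ be the affine space of pairs $(B,q)$ with $q\in Q$ which satisfy the four conditions
$$q_2=z^2,\qquad b_{12}=1,\qquad\begin{cases}q_1=0,\quad b_{22}=0&\text{if $d$ is even,}\\ b_{11}=0,\quad b_{13}=0&\text{if $d$ is odd.}\end{cases}$$

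We have $\dim Q=3m-6$, and each of the four conditions fixes one coordinate. Hence
$$\dim S_d=m(m+2)+(3m-6)-4=d^2+9d+4.\tag{2.6}$$

Put $k=\lfloor d/3\rfloor$. Let $U_d\subset S_d$ consist of the pairs for which $A$ has rank $m$ everywhere and $\operatorname{Hom}(E_{B,q},\mathcal{O}(k))=0$. This subset is open, by the properness of $X$ and semicontinuity.

**Lemma 2.7.** (i) *If $(B,q)\in U_d$, then $W_B$ and $E_{B,q}$ are $H$-stable.*

(ii) *The set $U_d$ is nonempty.*

*Proof.* (i) The double dual of a rank-1 subsheaf of a bundle is a subsheaf of the form $\mathcal{O}(t)$. For $W_B$ and for $E$ we must have $t\le0$, because $H^0(W_B)=H^0(E(-1))=0$. Both bundles have positive slope, so no rank-1 subsheaf destabilizes either of them. Suppose that $E$ had a saturated rank-2 subsheaf of slope at least $d/3$. The quotient would be torsion free of rank 1 and degree at most $k$, and so would embed in $\mathcal{O}(k)$. This is excluded by the definition of $U_d$.

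(ii) Put $p=d-k$, and note that $p\ge2$ and $p>k$. Take $b_{i,i+1}=1$ for all $i$ and $q_2=\dots=q_p=z^2$, and let all other $b_{ij}$ and $q_i$ be zero. This pair lies in $S_d$ for either parity of $d$. The matrix $A$ is banded, with consecutive entries $x,z,-y$ in each row. At any point of $X$, the first of these three entries that does not vanish fills the diagonal of a triangular $m\times m$ submatrix. So $A$ has rank $m$ everywhere.

A map $E\to\mathcal{O}(k)$ consists of a form $f_0$ of degree $k$ and forms $f_1,\dots,f_{m+2}$ of degree $k+1$ such that
$$xf_i=-zf_{i+1}+yf_{i+2}-q_if_0\qquad(1\le i\le m).\tag{2.8}$$
The $k+2$ equations with $i>p$ do not involve $f_0$. They say that $(f_{p+1},\dots,f_{m+2})$ defines a map $W'\to\mathcal{O}(k)$, where $W'$ is the bundle (2.3) of the banded matrix with $k+2$ rows. Now $W'$ has rank 2 and $c_1(W')=kH$, so $(W')^*(k)\cong W'$. Since $H^0(W')=0$, we get $f_{p+1}=\dots=f_{m+2}=0$.

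Suppose that $f_0\ne0$. Let $v(f)$ be the exponent of $x$ in $f$, with $v(0)=\infty$. For $i=p$, equation (2.8) reads $xf_p=-z^2f_0$, so $v(f_p)=v(f_0)-1$. For $i=p-1,\dots,1$ in turn, the first term on the right of (2.8) has strictly smaller $v$ than the other two, so $v(f_i)=v(f_{i+1})-1$. Therefore
$$v(f_1)=v(f_0)-p\le k-p<0,$$
which is absurd. Thus $f_0=0$, and (2.8) gives $f_p=\dots=f_1=0$. $\square$

To compare two members of $S_d$, we need two facts of linear algebra.

**Lemma 2.9.** (i) *Let $h$ and $g$ be constant square matrices with $hA_0=A_0g$. Then $h$ is the upper left $m\times m$ block of $g$, and row $i+2$ of $g$ is row $i$ shifted two places to the right. If $m$ is even, then $g$ and $h$ are block diagonal with a single repeated $2\times2$ block $\gamma$. If $m$ is odd, then the first two rows of $g$ have the form*
$$(\lambda,0,0,0,\dots,0),\qquad(\alpha,\mu,\beta,0,\dots,0).$$

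(ii) *Let $A=A_0+zB$, and let $\ell$ be a column of linear forms with $A\ell\in Q$. Then $\ell=0$.*

*Proof.* (i) Comparing the coefficients of $x$ and of $y$ shows that the first $m$ rows of $g$ form the matrix $(h\mid0\ 0)$ and that the last $m$ rows form $(0\ 0\mid h)$. This gives the first assertion, and shows that no nonzero entry is lost in a shift. If $m$ is even, rows 1 and 2 are each shifted by $m$ places in all, so they vanish beyond column 2. If $m$ is odd, they are shifted by $m+1$ and $m-1$ places, so they vanish beyond columns 1 and 3 respectively.

(ii) Let a bar denote reduction modulo $z$. Then $x\bar\ell_i-y\bar\ell_{i+2}$ lies in $\mathbb{C}x^2$ for all $i$, and is zero for $i\le4$. For $i=1,2$ we obtain $x^2\bar\ell_i=y^2\bar\ell_{i+4}$, which forces the linear form $\bar\ell_i$ to vanish. Moreover, $\bar\ell_i=0$ implies $y\bar\ell_{i+2}\in\mathbb{C}x^2$, and hence $\bar\ell_{i+2}=0$. Thus $\ell=zu$ for a constant column $u$.

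Now divide $A\ell$ by $z$ and reduce modulo $z$ again. We find that $xu_i-yu_{i+2}$ lies in $\mathbb{C}x$ for all $i$, and is zero for $i=1,2$. Hence $u=0$. $\square$

We come to the uniqueness of the normal form.

**Theorem 2.10.** *If $(B,q)$ and $(B',q')$ lie in $U_d$ and $E_{B,q}\cong E_{B',q'}$, then $(B,q)=(B',q')$.*

*Proof.* Both $\operatorname{Hom}$ and $\operatorname{Ext}^1$ from the middle term of (2.2) to its left term vanish. So an isomorphism $E_{B',q'}\to E_{B,q}$ lifts uniquely to a map of resolutions. The same holds for its inverse, so the lift is an isomorphism. It sends $e_0$ to a nonzero multiple of $e_0$, and after rescaling we may assume that it fixes $e_0$. For $i\ge1$ it sends $e_i$ to $\sum_{j\ge1} g_{ij}e_j+\ell_ie_0$, with constants $g_{ij}$ and linear forms $\ell_i$.

The lift carries the relations of $(B',q')$ to constant linear combinations of the relations of $(B,q)$. Writing $A'=A_0+zB'$, this means that $(A'g\mid A'\ell+q')=h(A\mid q)$ for a constant matrix $h$. Equivalently,
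$$hA_0=A_0g,\qquad hB=B'g,\qquad hq-q'=A'\ell.\tag{2.11}$$
It suffices to prove that $g$ and $h$ are identity matrices and that $\ell=0$. We use the notation of Lemma 2.9 (i).

**Case 1:** $d$ is even. Then $h=\operatorname{diag}(\gamma,\dots,\gamma)$ preserves $Q$, so $A'\ell\in Q$. By Lemma 2.9 (ii), $\ell=0$ and $hq=q'$. The first two entries of this equation give $\gamma\binom01=\binom01$. The upper left $2\times2$ blocks $B_1,B_1'$ of $B,B'$ satisfy $\gamma B_1=B_1'\gamma$, and both have second column $\binom10$. Hence
$$\gamma\tbinom10=\gamma B_1\tbinom01=B_1'\gamma\tbinom01=\tbinom10.$$
Thus $\gamma$ is the identity, and so are $g$ and $h$.

**Case 2:** $d$ is odd. The first rows of $B$ and $B'$ both begin with $(0,1,0)$. So the first three entries in the first row of $hB=B'g$ read
$$(0,\lambda,0)=(\alpha,\ \mu,\ \beta+b'_{14}\alpha).$$
Hence $\alpha=\beta=0$ and $\mu=\lambda$, so $g$ and $h$ are $\lambda$ times the identity. Then $A'\ell=\lambda q-q'\in Q$, and Lemma 2.9 (ii) gives $\ell=0$ and $\lambda q=q'$. Since $q_2=q_2'=z^2$, we have $\lambda=1$. $\square$

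## 3. Rationality of the moduli spaces and the theorems of Li and Qin.

In this section we map $U_d$ to the moduli space, and then twist by line bundles. We use the following standard result. The smoothness and the dimension are due to Maruyama [13, Corollary 6.7.3]. For the irreducibility see [4] and [3, Theorem D]; another proof is given in [2].

**Lemma 3.1.** *If $\mathfrak{M}_H(3;aH,c)$ is nonempty, then it is a smooth irreducible variety of dimension $6c-2a^2-8$.*

Put $\mathfrak{M}_d=\mathfrak{M}_H\big(3;dH,(d^2+3d+4)/2\big)$.

**Theorem 3.2.** *For every $d\ge2$, the map $(B,q)\mapsto E_{B,q}$ is a birational morphism $U_d\to\mathfrak{M}_d$. In particular, $\mathfrak{M}_d$ is nonempty and rational, and its generic member is an extension (2.4) in which $W_B$ is an $H$-stable rank-2 bundle.*

*Proof.* By Lemma 2.7, $U_d$ is a dense open subset of the affine space $S_d$. The relations (2.1) define a vector bundle on $U_d\times X$ whose members are $H$-stable, so we obtain a morphism $U_d\to\mathfrak{M}_d$. It is injective by Theorem 2.10. By Lemma 3.1 and (2.6), the variety $\mathfrak{M}_d$ is irreducible of dimension
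$$3(d^2+3d+4)-2d^2-8=d^2+9d+4=\dim U_d.$$
An injective morphism between irreducible complex varieties of equal dimension is dominant of degree one, and hence birational. The last assertion follows from (2.4) and Lemma 2.7 (i). $\square$

**Corollary 3.3.** *Theorems A and B hold.*

*Proof.* Let $V$ be a rank-3 bundle with $c_1(V)=aH$ and $c_2(V)=c$. Then $c_1(V(n))=(3n+a)H$ and $c_2(V(n))=c+2an+3n^2$. Twisting preserves stability, so it identifies $\mathfrak{M}_H(3;aH,c)$ with $\mathfrak{M}_{3n+a}$ when
$$c=\frac{3n^2+(2a+9)n+a^2+3a+4}{2}.$$
For $n\ge1$ and $a\in\{0,1,-1\}$ we have $3n+a\ge2$, so Theorem 3.2 applies.

For $a=0$ we get $c=(3n^2+9n+4)/2$. This proves Theorem A (ii), and twisting (2.4) by $\mathcal{O}(-n)$ proves Theorem A (i) with $W=W_B(-n)$.

For $a=1$ we get $c=(3n^2+11n+8)/2$, and for $a=-1$ we get $c=(3n^2+7n+2)/2$. Since $V\mapsto V^*$ identifies $\mathfrak{M}_H(3;-H,c)$ with $\mathfrak{M}_H(3;H,c)$, this proves Theorem B. $\square$

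**Remark 3.4.** When $d$ is even, the rank-2 moduli space containing $W_B$ carries no universal bundle (see [9]). This makes it delicate to deduce rationality from a fibration over that space, as is done in [12]. The issue does not arise above, because the rank-2 moduli space is never used. (See [10] for background on these spaces.)

**Remark 3.5.** The smallest case is $d=2$, which corresponds to $\mathfrak{M}_H(3;H,6)$. Here the normal form $(A\mid q)$ is
$$\left(\begin{array}{cccccc|c}
x+*z&z&-y+*z&*z&*z&*z&0\\
*z&x&*z&-y+*z&*z&*z&z^2\\
*z&*z&x+*z&*z&-y+*z&*z&*xz+*z^2\\
*z&*z&*z&x+*z&*z&-y+*z&*xz+*z^2
\end{array}\right).$$
The 26 starred coefficients are algebraically independent generators of the function field of the moduli space.
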